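\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{A Short Proof That Mean Curvature Flow Smooths Reifenberg Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\de}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\maketitle

\begin{abstract}
Hershkovits proved that the level set flow of a sufficiently Reifenberg flat set in $\R^{n+1}$ is smooth and does not fatten for a definite time. We give a short and elementary proof of this theorem. We flow a thin smooth neighborhood of the set. Comparison with large spheres confines it to thin slabs, Taylor's formula along geodesics then bounds the curvature of its boundary, and the maximum principle shows that it stays thin. Only classical facts about smooth flows of closed hypersurfaces are quoted.
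\end{abstract}

\tableofcontents

\section{Introduction}

Embeddings $\phi_t:M^n\to\R^{n+1}$ move by mean curvature when $\partial_t\phi_t=\vec H$, the mean curvature vector. Every smooth closed hypersurface has a unique evolution of this kind, which lasts until its curvature blows up.

The flow can also start from rougher objects. Ecker and Huisken \cite{EH} treated Lipschitz hypersurfaces, and Lauer \cite{Lau} treated planar Jordan curves of zero area. Hershkovits \cite{Her1} treated the following class, which contains snowflakes of Hausdorff dimension greater than $n$. We write $d_H$ for Hausdorff distance.

\begin{definition}[Reifenberg flat sets \cite{Reif}]
Let $X\subseteq\R^{n+1}$ be nonempty, compact and connected. It is $(\de,R)$-\textbf{Reifenberg flat} if to each ball $B=B(x,r)$ with $x\in X$ and $0<r<R$ one can assign a hyperplane $P$ with $d_H(B\cap P,B\cap X)\le\de r$.
\end{definition}

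Uniqueness for such data is expressed through the level set flow of \cite{ES,CGG}. We use Ilmanen's description of it. A \emph{smooth flow} always means a mean curvature flow of closed embedded hypersurfaces, which need not be connected.

\begin{definition}[Level set flow \cite{Ilm}]\label{def_lsf}
Closed sets $(K_t)_{t\in[0,b]}$ form a \textbf{weak set flow} if every smooth flow $(\Delta_t)_{t\in[t_0,t_1]}$, with $[t_0,t_1]\subseteq[0,b]$ and $\Delta_{t_0}\cap K_{t_0}=\emptyset$, satisfies $\Delta_t\cap K_t=\emptyset$ throughout $[t_0,t_1]$. The \textbf{level set flow} $(X_t)$ of $X$ is the largest weak set flow with $X_0=X$. It \textbf{fattens} if some $X_t$ has nonempty interior.
\end{definition}

Our purpose is to give a new proof of the main theorem of \cite{Her1}. The two explicit bounds in the statement come out of the argument.

\begin{theorem}[Main theorem]\label{main}
There are $\de_0,c_0>0$, depending only on $n$, with the following property. Let $X$ be $(\de,R)$-Reifenberg flat with $0<\de<\de_0$, and let $(X_t)$ be its level set flow. Then $(X_t)_{t\in(0,c_0R^2)}$ is a nonempty smooth flow, and its second fundamental form $A$ and its distance from $X$ satisfy
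\begin{equation}\label{main_bounds}
|A|\le\frac{1}{3\sqrt t},\qquad d_H(X_t,X)\le\sqrt{nt}.
\end{equation}
In particular, $X_t\to X$ in Hausdorff distance as $t\to0$, and there is no fattening on this time interval.
\end{theorem}

We know of two earlier proofs, and we describe them as they appear on arXiv. The one in \cite{Her1} uses Reifenberg's topological disk theorem and the approximations of Hong and Wang \cite{HW}. It controls the flows of these approximations by an iteration over scales, which is driven by a refined Schauder estimate and a H\"older gradient estimate. Uniqueness comes from writing one flow as a graph over another. The proof in \cite{Her2} covers every codimension. It keeps the Schauder estimate and the iteration, and it obtains uniqueness from the viscosity theory of \cite{AS}. Both proofs must keep track of connected components in balls, to ensure that the evolving surfaces have only one sheet. The proof below is for codimension one, and it needs none of these ingredients.

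\vspace{5mm}

Here is the plan. Flatness with a given constant implies flatness with any larger one, so it suffices to treat a single value of $\de$. For the rest of the paper, $\de=\de(n)>0$ is sufficiently small, $X$ is $(\de,R)$-Reifenberg flat, and
\[
T=\frac{\de R^2}{40},\qquad d_X=\dist(\cdot,X).
\]
We will obtain Theorem \ref{main} with $\de_0=\de$ and $c_0=\de/40$. The first step is to thicken $X$.

\begin{theorem}[Thin neighborhoods]\label{nbhd}
For $0<r<\sqrt T$ there is a compact set $N^r$, bounded by a smooth hypersurface $\Sigma^r$ with $|A|\le\frac1{5r}$, such that
\begin{equation}\label{sandwich}
\{d_X\le\tfrac12\sqrt\de\,r\}\subseteq\inte N^r,\qquad N^r\subseteq\{d_X\le\sqrt\de\,r\}.
\end{equation}
\end{theorem}

Let $\Sigma^r_t$ be the smooth flow of $\Sigma^r$. Let $N^r_t$ be the compact region it bounds, obtained by carrying $N^r$ along, and let $\nu$ be the outward unit normal.

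\begin{theorem}[Uniform estimates]\label{uniform}
The flow $\Sigma^r_t$ is smooth on $[0,T]$ and satisfies $|A|\le\frac1{3\sqrt t}$.
\end{theorem}

This is where the main simplification occurs. Suppose that $|A|\le a/\sqrt t$. Integrating the speed bounds the displacement by $Ca\sqrt t$, and interpolation then returns only $|A|\le Ca/\sqrt t$. This borderline behavior is what calls for fine estimates in \cite{Her1}. We bound the displacement instead by comparison with spheres of radius $\sqrt{t/\de}$. The result is $C\sqrt{\de t}$, \emph{independently of $a$}, and now the simplest interpolation improves the curvature bound. The argument takes place along geodesics, so the number of sheets is irrelevant.

\begin{theorem}[Separation estimate]\label{separation}
Let $t\in[r^2,T]$ and $p\in\Sigma^r_t$. If $|s|\le\sqrt t$ and $p+s\nu(p)\in N^r_t$, then $|s|\le r^{1/2}t^{1/4}$.
\end{theorem}

Thus, as $r\to0$, the region $N^r_t$ collapses locally onto any one of its boundary sheets. Since $X_t=\bigcap_rN^r_t$, this gives smoothness and non-fattening at once.

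\vspace{5mm}

Several ideas are borrowed. From \cite{Her1} we take the overall scheme: smooth barriers on both sides of $X$, a bound $|A|\le c/\sqrt t$ with $c$ small, interpolation against a height bound, and a separation estimate with rate $r^{1/2}t^{1/4}$. The use of the distance to a smooth flow as a test function follows \cite{AS,Her2}. Theorem \ref{nbhd} is a variant of the approximation results of \cite{HW,Dav}. We mollify $d_X$ where \cite{HW} mollifies a characteristic function, so we never need to know that $X$ bounds a domain. Sphere barriers go back to Brakke \cite{Bra}. Examining the first time at which a scale invariant curvature bound fails is a familiar device in Ricci flow (see e.g.\ \cite{Sim}).

Section \ref{sec_prelim} lists the facts that we quote and proves Theorem \ref{nbhd}. Section \ref{sec_uniform} proves Theorem \ref{uniform}, and Section \ref{sec_unique} proves Theorems \ref{separation} and \ref{main}.

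\section{Preliminaries}\label{sec_prelim}

The letter $C$ denotes constants that depend only on $n$, and not on $\de$. Our sign convention is $A(v,w)=\langle D_v\nu,w\rangle$, so that $\vec H=-(\sum_i\kappa_i)\nu$, where $\kappa_i$ are the eigenvalues of $A$.

We use four classical facts about smooth flows. For the first two see \cite{Man}, and for the third see \cite{EH} or \cite[Chapter 3]{Eck}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A smooth closed embedded hypersurface has a smooth flow on a maximal interval $[0,T_{\max})$, and $\max|A|\to\infty$ as $t\to T_{\max}$. The flow stays embedded, and smooth flows that start disjoint stay disjoint.
\item\label{F2} If $|A|\le\alpha$ at time $0$, then $|A|^2\le\alpha^2/(1-2\alpha^2t)$ while $2\alpha^2t<1$.
\item\label{F3} If $|A|^2\le1/t$ on $(0,t_1]$, then $|\nabla^kA|\le C(n,k)\,t^{-(k+1)/2}$ on $(0,t_1]$ for all $k$.
\item\label{F4} Let $(\Sigma^j_t)_{t\in[0,T]}$ be smooth flows with $|A|^2\le1/t$. Let $0<t_1<T$, and let $p_j\in\Sigma^j_{t_1}$ tend to $0$. After a rotation and passage to a subsequence, there are $\rho>0$ and functions $u_j$ on $\overline{B^n(0,\rho)}\times[t_1-\rho^2,t_1+\rho^2]$ with $\operatorname{graph}u_j(\cdot,t)\subseteq\Sigma^j_t$. They converge smoothly to a graphical mean curvature flow $u$ with $u(0,t_1)=0$.
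\end{enumerate}

The last fact is the usual consequence of \ref{F3}. Arrange that the tangent planes at $p_j$ converge to $\R^n\times\{0\}$. Near time $t_1$, the speed and the quantities $|\nabla\nu|=|A|$ and $|\partial_t\nu|=|\nabla H|$ are uniformly bounded. Hence the sheet through $p_j$ is a graph with $|\nabla u_j|\le1$ over a cylinder of fixed size. Then \ref{F3} and the equation bound all derivatives of $u_j$, and the Arzel\`a--Ascoli theorem applies. Only one sheet is followed, so no area bound is needed.

The two comparison statements in the next lemma are also standard. We derive them from Definition \ref{def_lsf}.

\begin{lemma}\label{compare}
Let $(K_t)_{t\in[0,b]}$ be a weak set flow.
\begin{enumerate}[label=(\alph*)]
\item If $q\in K_t$ and $z\in\R^{n+1}$, then $\dist(z,K_0)\le\sqrt{|z-q|^2+2nt}$.
\item Let $(N_t)_{t\in[0,b]}$ be compact regions bounded by a smooth flow $\Sigma_t$. Then $(N_t)$ is a weak set flow. If $K_0\subseteq\inte N_0$, then $K_t\subseteq N_t$ for all $t$.
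\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z\ne q$, consider the shrinking sphere about $z$ that passes through $q$ at time $t$. It must meet $K_0$ at time $0$, when its radius is $\sqrt{|z-q|^2+2nt}$. The case $z=q$ follows by continuity.

(b) A smooth flow that starts outside $N_t$ never meets $\Sigma_t$, by \ref{F1}, so it stays outside. This proves the first claim.

For the second, let $m=\dist(K_0,\Sigma_0)>0$. Comparison with translates of $\Sigma_t$ gives $\dist(K_t,\Sigma_t)\ge m$ for all $t$. Choose $\tau>0$ with $\sqrt{2n\tau}+\tau\sup|\vec H|<m$. Suppose that $K_{t'}\subseteq N_{t'}$, and let $q\in K_t$ with $t'\le t\le t'+\tau$. By (a), $q$ is within $\sqrt{2n\tau}$ of $K_{t'}$. So it lies in $N_{t'}$, at distance greater than $\tau\sup|\vec H|$ from $\Sigma_{t'}$. The boundary cannot reach $q$ by time $t$, so $q\in N_t$. Finitely many such steps cover $[0,b]$.
\end{proof}

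We will use flatness only in the following form. For $x\in X$ and $0<\rho<R/3$, there is an affine function $\ell$ with $|\nabla\ell|=1$ such that
\begin{equation}\label{flat}
\big|\,d_X-|\ell|\,\big|\le3\de\rho\qquad\text{on }B(x,\rho).
\end{equation}
Indeed, let $\ell$ be a signed distance to the hyperplane $P$ assigned to $B(x,3\rho)$. For $y\in B(x,\rho)$, the points of $X$ and of $P$ nearest to $y$ lie in $B(x,3\rho)$. Each of them is therefore within $3\de\rho$ of the other set.

\begin{proof}[Proof of Theorem \ref{nbhd}]
Rescale so that $\sqrt\de\,r=4$. Then $R>r>15$. Fix a smooth function $\varphi\ge0$ with compact support in $B(0,1)$ and integral $1$, and put
\[
f=\varphi*d_X,\qquad N^r=\{f\le3\}.
\]
Since $d_X$ is $1$-Lipschitz, $|f-d_X|<1$, which gives \eqref{sandwich}.

Suppose that $f(y)=3$, so that $2<d_X(y)<4$. Let $x\in X$ be nearest to $y$, and take $\ell$ from \eqref{flat} with $\rho=5$. On $B(y,1)\subseteq B(x,5)$ we have $d_X>1$, so $\ell$ does not vanish there. After changing its sign if necessary, $|d_X-\ell|\le15\de$ on $B(y,1)$. Putting the derivatives on $\varphi$ in $\varphi*(d_X-\ell)$, we find
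\[
|\nabla f(y)-\nabla\ell|+|\nabla^2f(y)|\le C\de.
\]
So $3$ is a regular value of $f$, and on $\Sigma^r=\{f=3\}$ we have
\[
|A|\le\frac{|\nabla^2f|}{|\nabla f|}\le C\de=\frac{4C\sqrt\de}{r}\le\frac1{5r}.\qedhere
\]
\end{proof}

\section{Uniform Estimates}\label{sec_uniform}

In this section $r$ is fixed, and we write $N_t$ and $\Sigma_t$ for $N^r_t$ and $\Sigma^r_t$.

\subsection{Comparison with Large Spheres}

The first lemma makes no assumption on the curvature.

\begin{lemma}\label{slab}
Let $t\in[r^2,T]$ with $t<T_{\max}$, and let $p\in N_t$. There is a unit vector $e$ such that
\begin{equation}\label{slab_est}
|\langle q-p,e\rangle|\le C\sqrt{\de t}\qquad\text{for all }q\in N_t\text{ with }|q-p|\le\sqrt t.
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $t=1$, and put $L=\de^{-1/2}$. Then $R>6L$ and $N_0\subseteq\{d_X\le\sqrt\de\}$. By Lemma \ref{compare}, there is $x\in X$ with $|x-p|\le\sqrt{2n}+1$. Take $\ell$ from \eqref{flat} with $\rho=2L$, and let $e=\nabla\ell$.

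Given $q\in N_1$ with $|q-p|\le1$, let $z=q\pm Le$, with the sign chosen so that $|\ell(z)|=|\ell(q)|+L$. Since $L$ is large, $z\in B(x,2L)$. By \eqref{flat} and Lemma \ref{compare}(a),
\[
|\ell(q)|+L-6\sqrt\de\;\le\;d_X(z)\;\le\;\sqrt{L^2+2n}+\sqrt\de\;\le\;L+(n+1)\sqrt\de.
\]
Hence $|\ell(q)|\le(n+7)\sqrt\de$. This also holds for $q=p$, and $\langle q-p,e\rangle=\ell(q)-\ell(p)$.
\end{proof}

\subsection{Improving the Curvature Bound}

\begin{lemma}\label{improve}
Let $t\in[r^2,T]$ with $t<T_{\max}$. Suppose that $|A|\le\frac1{3\sqrt{t'}}$ at all times $t'\in(0,t]$. Then at every $p\in\Sigma_t$:
\begin{enumerate}[label=(\alph*)]
\item $|A(p)|\le\frac1{4\sqrt t}$;
\item if $|s|\le\sqrt t$ and $p+s\nu(p)\in N_t$, then $|s|\le\frac12\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $t=1$, and take $e$ from Lemma \ref{slab}. For a unit vector $v\in T_p\Sigma_1$, let $\gamma$ be the geodesic of $\Sigma_1$ with $\gamma(0)=p$ and $\gamma'(0)=v$. Put $g(\sigma)=\langle\gamma(\sigma)-p,e\rangle$. By \eqref{slab_est}, $|g|\le C\sqrt\de$ on $[-1,1]$. Since $\gamma''=-A(\gamma',\gamma')\nu$, fact \ref{F3} gives $|g'''|\le|\nabla A|+|A|^2\le C$. By Taylor's formula,
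\[
\big|g'(0)\sigma+\tfrac12g''(0)\sigma^2\big|\le C\sqrt\de+C|\sigma|^3\qquad\text{for }|\sigma|\le1.
\]
Take $\sigma=\pm\de^{1/6}$, and subtract and add. This yields
\[
|\langle v,e\rangle|=|g'(0)|\le C\de^{1/3},\qquad |A(v,v)|\,|\langle\nu(p),e\rangle|=|g''(0)|\le C\de^{1/6}.
\]
As $v$ is arbitrary, the first inequality shows that $|\langle\nu(p),e\rangle|\ge\frac12$. The second then gives $|A(p)|\le C\de^{1/6}\le\frac14$. For (b), apply \eqref{slab_est} to $q=p+s\nu(p)$ to get $\frac12|s|\le C\sqrt\de\le\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By \ref{F1} and \ref{F2} with $\alpha=\frac1{5r}$, we have $T_{\max}>r^2$ and $t|A|^2\le\frac1{23}$ on $[0,r^2]$. Suppose that $t\max|A|^2$ reaches $\frac19$ at some time in $[0,T]\cap[0,T_{\max})$. The first such time exceeds $r^2$, and at that time Lemma \ref{improve}(a) gives $t\max|A|^2\le\frac1{16}$, a contradiction. So $t|A|^2<\frac19$ on $[0,T]\cap[0,T_{\max})$, and \ref{F1} shows that $T_{\max}>T$.
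\end{proof}

\section{Uniqueness and Smoothness}\label{sec_unique}

\subsection{The Separation Estimate}

\begin{proof}[Proof of Theorem \ref{separation}]
We again omit the index $r$. Let $m$ be the maximum of $|s|\,t^{-1/4}$ over the compact set
\[
\big\{(p,s,t):\ r^2\le t\le T,\ \ p\in\Sigma_t,\ \ |s|\le\sqrt t,\ \ p+s\nu(p,t)\in N_t\big\},
\]
and let it be attained at $(p,s,t_1)$. Suppose that $m>r^{1/2}$. Then $t_1>r^2$. By Theorem \ref{uniform} and Lemma \ref{improve}(b), $0<|s|\le\frac12\sqrt{t_1}$. Replacing $\nu$ by $-\nu$ if necessary, we may assume that $s>0$. Put $q=p+s\nu(p,t_1)$, and let $\kappa_i$ be the principal curvatures at $(p,t_1)$.

Let $\phi_t$ parametrize the flow. Since $s|\kappa_i|\le\frac13$, the inverse function theorem provides a smooth function $d$ near $(q,t_1)$ with
\[
d\big(\phi_t(x)+\sigma\nu(x,t),\,t\big)=\sigma
\]
for $(\phi_t(x),\sigma,t)$ near $(p,s,t_1)$. It is the signed distance from the sheet through $p$. Differentiating this identity in $x$ and $\sigma$ shows that $\nabla d=\nu(x,t)$. So at $(q,t_1)$ the Hessian $\nabla^2d$ has eigenvalues $\kappa_i/(1+s\kappa_i)$ on $\nu(p)^\perp$. Differentiating in $t$, and using $\langle\nu,\partial_t\nu\rangle=0$, gives $\partial_td=-\langle\vec H(p),\nu(p)\rangle=\sum_i\kappa_i$ there.

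Let $w=d-mt^{1/4}$. By the definition of $m$, we have $w(y,t)\le0$ for all $(y,t)$ near $(q,t_1)$ with $t\le t_1$ and $y\in N_t$. Equality holds at $(q,t_1)$. Since $\nabla w=\nu(p)\neq0$ there, $q$ lies on $\Sigma_{t_1}$ and $T_q\Sigma_{t_1}=\nu(p)^\perp$. Now restrict $w$ to the flow. At its maximum point $(q,t_1)$,
\begin{align*}
0\le\Big(\frac{d}{dt}-\Delta_{\Sigma_t}\Big)w
&=\partial_tw-\operatorname{tr}_{T_q\Sigma_{t_1}}\nabla^2w
=\sum_i\Big(\kappa_i-\frac{\kappa_i}{1+s\kappa_i}\Big)-\frac{s}{4t_1}\\
&=\sum_i\frac{s\kappa_i^2}{1+s\kappa_i}-\frac s{4t_1}
\;\le\;\frac32\cdot\frac{s}{9t_1}-\frac s{4t_1}\;<\;0.
\end{align*}
This contradiction shows that $m\le r^{1/2}$.
\end{proof}

\subsection{The Level Set Flow}

\begin{proof}[Proof of Theorem \ref{main}]
For $j\ge1$ let $r_j=2^{-j}\sqrt T$, and write $N^j_t$ and $\Sigma^j_t$ for $N^{r_j}_t$ and $\Sigma^{r_j}_t$. By \eqref{sandwich}, $N^{j+1}_0\subseteq\inte N^j_0$ and $\bigcap_jN^j_0=X$. By Lemma \ref{compare}(b), the nonempty compact sets $N^j_t$ decrease in $j$ for every $t\in[0,T]$.

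\medskip\noindent\emph{Step 1: $X_t=\bigcap_jN^j_t$.}
Lemma \ref{compare}(b) gives $X_t\subseteq N^j_t$ for all $j$. Conversely, a closed hypersurface that misses $\bigcap_jN^j_{t_0}$ misses some $N^j_{t_0}$, by compactness. Its flow then continues to miss $N^j_t$. So the intersection is a weak set flow starting from $X$, and it is contained in $X_t$. In particular $X_t\neq\emptyset$, and $N^j_t\to X_t$ in Hausdorff distance.

\medskip\noindent\emph{Step 2: the initial condition.}
By Theorem \ref{uniform}, the speed of $\Sigma^j_t$ is at most $\sqrt n/(3\sqrt t)$. So during $[0,t]$ each of its points travels a distance less than $\sqrt{nt}$. A point that belongs to exactly one of $N^j_0$ and $N^j_t$ lies on $\Sigma^j_{t'}$ for some $t'\in[0,t]$, and hence is within $\sqrt{nt}$ of both sets. Thus $d_H(N^j_t,N^j_0)\le\sqrt{nt}$. Letting $j\to\infty$ gives $d_H(X_t,X)\le\sqrt{nt}$.

\medskip\noindent\emph{Step 3: smoothness.}
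Fix $t_1\in(0,T)$ and a point of $X_{t_1}$, which we take to be the origin. Let $p_j$ be a point of $\Sigma^j_{t_1}$ nearest to $0$. The segment from $p_j$ to $0$ is normal to $\Sigma^j_{t_1}$ and lies in $N^j_{t_1}$. Once $r_j^2<t_1$, Theorem \ref{separation}, applied to the points of this segment, bounds its length by $r_j^{1/2}t_1^{1/4}$. So $p_j\to0$.

By \ref{F4}, along a subsequence there are graphs $\Gamma^j_t\subseteq\Sigma^j_t$ over $\overline{B^n(0,\rho)}$, defined for $|t-t_1|\le\rho^2$, that converge smoothly to a mean curvature flow $\Gamma_t=\operatorname{graph}u(\cdot,t)$ with $u(0,t_1)=0$. We may assume that $\rho^2\le t_1/2$. Since $\Gamma^j_t\subseteq N^j_t$, Step 1 gives $\Gamma_t\subseteq X_t$.

For the reverse inclusion, let $t$ be so close to $t_1$ that $|u(0,t)|<\rho/4$, and let $y\in X_t\cap B(0,\rho/4)$. For large $j$ we have $\dist(y,\Gamma^j_t)<\rho/2$, so a point $p\in\Gamma^j_t$ nearest to $y$ is not on the edge of the graph. Hence $y=p+s\nu(p)$ with $|s|<\rho/2\le\sqrt t$. Since $y\in N^j_t$, Theorem \ref{separation} gives
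\[
\dist(y,\Gamma^j_t)\le r_j^{1/2}t^{1/4}\longrightarrow0.
\]
Therefore $y\in\Gamma_t$, and $X_t\cap B(0,\rho/4)=\Gamma_t\cap B(0,\rho/4)$ for all $t$ near $t_1$.

The set $\{(y,t):0\le t\le T,\ y\in X_t\}$ is compact by Step 1. We have shown that near each of its points with $0<t<T$ it is a single smooth graph moving by mean curvature. So $(X_t)_{t\in(0,T)}$ is a smooth flow of closed embedded hypersurfaces, and in particular $X_t$ has empty interior. Finally, the bound $|A|\le\frac1{3\sqrt t}$ passes from $\Gamma^j_t$ to $\Gamma_t$, which completes \eqref{main_bounds}.
\end{proof}

\end{document}
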